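\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{exem}[theo]{Example}

\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\wass}{\mathscr{W}_2}
\newcommand{\dw}{\mathrm{W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Wasserstein spaces over visibility spaces]
{The rank of Wasserstein spaces over visibility spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The probability measures with finite second moment on a metric space $X$ form,
with the distance given by optimal transport, the Wasserstein space $\wass(X)$.
Bertrand and Kloeckner proved that it contains no isometric copy of the
Euclidean plane when $X$ is a Hadamard space with the visibility property.

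We give a short proof of this theorem, using neither displacement interpolation
nor measures at infinity. Starting from a large regular hexagon in $\wass(X)$, we
select by averaging four points of $X$ whose distances contradict visibility.
The argument tolerates additive errors and also applies to Gromov hyperbolic
spaces.
\end{abstract}

\maketitle

\section{Introduction}

This note is about the flat subspaces of Wasserstein spaces. The \emph{rank} of a
metric space is the largest dimension of a Euclidean space that it contains
isometrically. Since Dirac masses form a copy of $X$ inside $\wass(X)$, the rank
of $\wass(X)$ is at least that of $X$, and one would like to know when the two
agree. Kloeckner showed in \cite{Kloeckner} that they do for $X=\R^n$. Negative
curvature was then treated by Bertrand and Kloeckner, whose result
\cite[Theorems 1.1 and 5.1]{BK} reads as follows (see Section
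\ref{sec:reminders} for the definitions).

\begin{theo}[Bertrand--Kloeckner]\label{theo:rank}
Let $X$ be a Hadamard space with the visibility property. Then no map from the
Euclidean plane to $\wass(X)$ preserves distances.
\end{theo}

Our purpose is to prove this statement, in the same generality, by elementary
means. In particular geodesics of $X$ may branch or fail to extend, and $X$ need
not be Gromov hyperbolic.

The only earlier proof we know of is the original one, which goes through a
theory of geodesic rays in $\wass(X)$. Each of them is represented by a measure
on the rays of $X$, by means of a projective limit, and so acquires an asymptotic
measure on the cone over $\partial X$. An asymptotic formula then expresses the
divergence of two rays as a transport cost between their asymptotic measures.
Finally, cyclical monotonicity shows that the ends of complete geodesics live on
$\partial X$ itself, where this cost defines a snowflaked metric, without
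non-constant rectifiable curves. This theory also leads to a description of the
boundary of $\wass(X)$, which is not our subject here.

We use none of these results, and we take no limit of measures. Fix a base point
$o\in X$, and consider in an embedded plane the regular hexagon of large side $t$
centered at the origin. Its opposite vertices are at distance $2t$, almost as far
apart as their distances to $\delta_o$ allow. This forces each vertex to be
concentrated near the sphere of center $o$ and radius $t$ (Section
\ref{sec:opposite}). Now transport the mass along three consecutive sides: the
total cost is $3t^2$. In a visibility space, a particle that changes its
direction as seen from $o$ has to make a step of length about $2t$, which costs
about $4t^2$. As $3<4$, some of the mass reaches the opposite vertex without
changing its direction, and this brings the two vertices closer than $2t$. The
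rigorous argument is in Section \ref{sec:rank}.

Two ideas of \cite{BK} survive here in a finite form. The concentration estimate
is a quantitative counterpart of the fact that mass travels at unit speed along a
complete unit geodesic \cite[Proposition 5.2]{BK}, and the inequality $3<4$ plays
the part of the snowflake argument \cite[Proposition 5.3]{BK}. What is new is that
they can be applied to six measures at a time, and that the triangle inequality
then suffices in place of the asymptotic formula. The quantity we control is
essentially a Gromov product; for trees, Gromov products were related to complete
geodesics of $\wass(X)$ in \cite{BKadd}.

Section \ref{sec:more}, which is not needed for Theorem \ref{theo:rank}, collects
what else the proof gives. For instance three concurrent lines of the plane
already fail to embed in $\wass(X)$, whereas two may embed.

\section{Reminders and notation}\label{sec:reminders}

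We list here all the standard facts that will be used. Throughout, $Y$ is a
complete separable metric space and $X$ is a Hadamard space. In either of them a
base point $o$ is fixed, and we write $|x|=d(o,x)$.

\subsection{Hadamard spaces}

Geodesics are globally minimizing and have constant speed. As in \cite{BK}, a
\emph{Hadamard space} is a complete, separable, locally compact geodesic space
satisfying the $\CAT(0)$ inequality. Its closed balls are compact by the
Hopf--Rinow theorem \cite[I.3.7]{BH}. Curvature enters only through the following
property \cite[II.2.2]{BH}: two geodesics $\gamma,\beta:[0,t]\to X$ issued from
$o$ satisfy
\begin{equation}\label{eq:convex}
d(\gamma(s),\beta(s))\leq \frac{s}{t}\,d(\gamma(t),\beta(t))
\qquad (0\leq s\leq t).
\end{equation}

The \emph{visibility property} asks that any two distinct boundary points be the
ends of a complete geodesic. Explicitly, if $\gamma,\beta$ are unit speed rays
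with $d(\gamma(s),\beta(s))$ unbounded, there must be a unit speed geodesic
$c:\R\to X$ such that $d(\gamma(s),c(-s))$ and $d(\beta(s),c(s))$ are bounded for
$s\geq0$. This holds for example when $X$ is $\CAT(\kappa)$ with $\kappa<0$. By
\eqref{eq:convex}, distinct rays issued from $o$ are at unbounded distance. Since
$d(c(-s),c(s))=2s$, in a visibility space we thus have
\begin{equation}\label{eq:visibility}
\lim_{s\to\infty}\frac{d(\gamma(s),\beta(s))}{s}=2
\quad\text{for all unit speed rays $\gamma\neq\beta$ issued from $o$.}
\end{equation}

\subsection{The Wasserstein space}

A \emph{coupling} of two Borel probability measures $\mu,\nu$ on $Y$ is a pair
$(x,y)$ of random points whose laws are $\mu$ and $\nu$. On the set $\wass(Y)$ of
probability measures with finite second moment, the formula
\[\dw(\mu,\nu)^2=\min_{\text{couplings }(x,y)}\E\,d(x,y)^2\]
defines a metric, and the minimum is attained \cite[Chapters 4 and 6]{Villani}.
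Note that $\dw(\delta_o,\mu)^2=\E|x|^2$ when $x$ has law $\mu$.

Optimal couplings can be chained by the \emph{gluing lemma}
\cite[Chapter 1]{Villani}: given $\mu_0,\dots,\mu_N\in\wass(Y)$, there are random
points $x_0,\dots,x_N$ with these laws, defined on one probability space, such
that
\begin{equation}\label{eq:gluing}
\E\,d(x_{k-1},x_k)^2=\dw(\mu_{k-1},\mu_k)^2\qquad(1\leq k\leq N).
\end{equation}

\section{Opposite measures}\label{sec:opposite}

We first look at two measures for which the triangle inequality through
$\delta_o$ is nearly an equality. The near equality passes to every coupling,
optimal or not.

\begin{lemm}\label{lemm:opposite}
Let $t\geq C>0$ and let $\mu,\nu\in\wass(Y)$ satisfy
\[\dw(\delta_o,\mu)\leq t+C,\qquad \dw(\delta_o,\nu)\leq t+C,\qquad
  \dw(\mu,\nu)\geq 2t.\]
Then for every coupling $(x,y)$ of $\mu$ and $\nu$,
\begin{align}
\E\big[(|x|+|y|)^2-d(x,y)^2\big]&\leq 12\,Ct,\label{eq:defect}\\
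\E\big[(|x|-t)^2\big]&\leq 9\,Ct.\label{eq:radius}
\end{align}
\end{lemm}

\begin{proof}
Every coupling satisfies
\[4t^2\leq \E\,d(x,y)^2\leq \E(|x|+|y|)^2\leq 2\E|x|^2+2\E|y|^2\leq 4(t+C)^2.\]
The extreme terms differ by $8Ct+4C^2\leq12Ct$, whence \eqref{eq:defect}.

As \eqref{eq:radius} involves only the law of $x$, we may take $x$ and $y$
independent to prove it. Since $\E|y|\leq t+C$ by the Cauchy--Schwarz inequality,
\[4(t^2-C^2)\leq \E|x|^2+\E|y|^2+2\,\E|x|\,\E|y|\leq 2(t+C)\big(t+C+\E|x|\big).\]
Dividing by $2(t+C)$ we find $\E|x|\geq t-3C$, and therefore
\[\E\big[(|x|-t)^2\big]\leq (t+C)^2-2t(t-3C)+t^2=8Ct+C^2\leq 9Ct.\qedhere\]
\end{proof}

\section{Hexagons and the rank}\label{sec:rank}

The next statement turns a plane of measures into four points of the base space.
It requires no assumption of curvature.

\begin{prop}\label{prop:points}
Assume that the Euclidean plane embeds isometrically in $\wass(Y)$. Then there is
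a constant $K$ such that, for all large $t$, some points $x_0,x_1,x_2,x_3\in Y$
satisfy
\begin{enumerate}
\item[(a)] $\big||x_k|-t\big|\leq\sqrt{Kt}$ for $k=0,1,2,3$,
\item[(b)] $d(x_{k-1},x_k)\leq 1.9\,t$ for $k=1,2,3$,
\item[(c)] $d(x_0,x_3)\geq |x_0|+|x_3|-K$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\varphi$ be the embedding, set $C=1+\dw(\delta_o,\varphi(0))$ and $K=336\,C$,
and let $t\geq4K$. Put $u_k=(\cos\frac{k\pi}3,\sin\frac{k\pi}3)$ and
$\mu_k=\varphi(tu_k)$ for $0\leq k\leq3$, so that $\dw(\mu_{k-1},\mu_k)=t$. Lemma
\ref{lemm:opposite} applies to each pair $\varphi(tu_k),\varphi(-tu_k)$, and for
$k=0$ this pair is $\mu_0,\mu_3$.

Take random points $x_0,\dots,x_3$ as in \eqref{eq:gluing}, and consider the two
sums of non-negative terms
\[A=\sum_{k=1}^3 d(x_{k-1},x_k)^2,\qquad
  B=\sum_{k=0}^3(|x_k|-t)^2+\big[(|x_0|+|x_3|)^2-d(x_0,x_3)^2\big].\]
We have $\E A=3t^2$, and the lemma gives $\E B\leq(4\cdot9+12)Ct=48\,Ct$. Hence
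\[\E\Big[\frac{A}{t^2}+\frac{B}{96\,Ct}\Big]\leq\frac72.\]
Choose an outcome at which the quantity in brackets is at most $7/2$. There
$A\leq 3.5\,t^2<(1.9\,t)^2$, which gives (b), and $B\leq Kt$, which gives (a) as
well as
\[\big(|x_0|+|x_3|-d(x_0,x_3)\big)\big(|x_0|+|x_3|+d(x_0,x_3)\big)\leq Kt.\]
By (a) the second factor is at least $2(t-\sqrt{Kt})\geq t$, and (c) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:rank}]
Suppose that the plane embeds. For each large integer $t$, let
$x_0^t,\dots,x_3^t\in X$ be given by Proposition \ref{prop:points}, and let
$\gamma_k^t:[0,t]\to X$ be the geodesic from $o$ to $x_k^t$. Its speed
$|x_k^t|/t$ tends to $1$ by (a). Closed balls being compact, the
Arzel\`a--Ascoli theorem provides a sequence $t\to\infty$ along which each
$\gamma_k^t$ converges pointwise to a unit speed ray $\gamma_k$ issued from $o$.

From (b) and \eqref{eq:convex} we get $d(\gamma_{k-1}(s),\gamma_k(s))\leq1.9\,s$
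for all $s$. By \eqref{eq:visibility}, this forces
$\gamma_0=\gamma_1=\gamma_2=\gamma_3$.

On the other hand, going from $x_0^t$ to $x_3^t$ by way of $\gamma_0^t(s)$ and
$\gamma_3^t(s)$ and using (c), we find for $s\leq t$
\[|x_0^t|+|x_3^t|-K\leq d(x_0^t,x_3^t)\leq
  \Big(1-\frac st\Big)\big(|x_0^t|+|x_3^t|\big)+d(\gamma_0^t(s),\gamma_3^t(s)).\]
Thus $d(\gamma_0^t(s),\gamma_3^t(s))\geq\frac st(|x_0^t|+|x_3^t|)-K$, and in the
limit $d(\gamma_0(s),\gamma_3(s))\geq 2s-K$. For $s=K$ this contradicts
$\gamma_0=\gamma_3$.
\end{proof}

\section{Further non-embedding results and examples}\label{sec:more}

Write $(x|y)=\frac12(|x|+|y|-d(x,y))$ for the Gromov product. The space $Y$ is
\emph{Gromov hyperbolic} if there is $\delta\geq0$ such that
$(x|z)\geq\min\{(x|y),(y|z)\}-\delta$ for all $x,y,z$; it need be neither
geodesic nor locally compact. The following extension of Theorem \ref{theo:rank}
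contains the case of isometric embeddings of normed planes over a visibility
space, which was noted in \cite[Section 5]{BK}.

\begin{prop}\label{prop:more}
Assume that $Y$ is either a Hadamard space with the visibility property or Gromov
hyperbolic. Let $P$ be either a normed plane or the union of three distinct lines
through the origin of the Euclidean plane. Then there is no map
$\varphi:P\to\wass(Y)$ such that
\[D:=\sup_{v,w\in P}\big|\dw(\varphi(v),\varphi(w))-\|v-w\|\big|<\infty.\]
\end{prop}

\begin{proof}
There are unit vectors $u_0,\dots,u_N\in P$ with
\[u_N=-u_0\qquad\text{and}\qquad S:=\sum_{k=1}^N\|u_k-u_{k-1}\|^2<4.\]
Indeed, in a normed plane half of the unit circle has some finite length $L$, and
cutting it into $N$ arcs of equal length gives $S\leq L^2/N$. For three lines,
take four consecutive unit vectors of $P$. The triangle $u_0u_1u_2$ is obtuse at
$u_1$ and the triangle $u_0u_2u_3$ is right-angled at $u_2$, so that
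$S<\|u_2-u_0\|^2+\|u_3-u_2\|^2=4$.

Suppose that $\varphi$ exists and set $C=1+2D+\dw(\delta_o,\varphi(0))$. For
$t\geq C$, Lemma \ref{lemm:opposite} applies to the pairs
$\varphi(\pm(t+D)u_k)$. Glue optimal couplings of the measures
$\mu_k=\varphi((t+D)u_k)$ and define $A$ and $B$ as before, with $N$ in place of
$3$. Then $\E A\leq St^2+O(t)$ and $\E B=O(t)$. Fix $\theta\in(\sqrt S,2)$. For a
small enough fixed $\varepsilon>0$ and all large $t$, the mean of
$A/t^2+\varepsilon B/t$ is at most $\theta^2$. As in Proposition
\ref{prop:points} we obtain points $x_0,\dots,x_N$ satisfying (a), (b) and (c),
with $N$ in place of $3$, $\theta$ in place of $1.9$ and
$K=\theta^2/\varepsilon$.

In a visibility space the proof of Theorem \ref{theo:rank} rules out such points,
because $\theta<2$. In a Gromov hyperbolic space they would satisfy
\[\frac K2\geq(x_0|x_N)\geq\min_k\,(x_{k-1}|x_k)-N\delta
  \geq\Big(1-\frac\theta2\Big)t-\sqrt{Kt}-N\delta,\]
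which fails for large $t$.
\end{proof}

We close with two examples that mark the limits of these statements.

\begin{exem}
Mass is moved along one half of the hexagon only, but the other half, which
serves for \eqref{eq:radius}, cannot be dispensed with. Indeed, as observed in
\cite{Kloeckner}, the map
$(a,b)\mapsto\frac12\delta_{\sqrt2a}+\frac12\delta_{\sqrt2b}$ is an isometric
embedding of the half-plane $\{a<b\}$ in $\wass(\R)$.
\end{exem}

\begin{exem}
In Proposition \ref{prop:more}, three lines cannot be replaced by two. Let $X$ be
the tree made of four half-lines joined at $o$, and let $[s]_i$ be the Dirac mass
at distance $s\geq0$ from $o$ on the $i$-th of them. Given unit vectors $u,v$ of
the plane at an angle $\alpha\in(0,\pi)$, put $p=\cos^2\frac\alpha2$,
$q=\sin^2\frac\alpha2$ and
\begin{align*}
\varphi(su)&=p[s]_1+q[s]_2,&\varphi(-su)&=p[s]_3+q[s]_4,\\
\varphi(sv)&=p[s]_1+q[s]_4,&\varphi(-sv)&=p[s]_3+q[s]_2.
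\end{align*}
Let $w,w'\in\{\pm u,\pm v\}$ make an angle $\omega$ and let $s,s'>0$. In a
coupling of $\varphi(sw)$ and $\varphi(s'w')$, mass moves by $|s-s'|$ if it stays
on its half-line and by $s+s'$ otherwise. The largest mass that can stay is $1$,
$p$, $q$ or $0$ according as $\omega$ is $0$, $\alpha$, $\pi-\alpha$ or $\pi$; in
all cases it equals $\cos^2\frac\omega2$. Therefore
\[\dw(\varphi(sw),\varphi(s'w'))^2=(s+s')^2-4ss'\cos^2\tfrac\omega2
  =\|sw-s'w'\|^2,\]
and $\varphi$ embeds $\R u\cup\R v$ isometrically in $\wass(X)$.
\end{exem}

\end{document}
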